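\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Optimal family-wise error control under arbitrary dependence\\ by convex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scientists who test many hypotheses often require control of the family-wise error rate with no assumption on the dependence between the tests. The best weights for the Bonferroni method are known. It has not been known how far that method is from the best of \emph{all} valid procedures.

We answer this question to first order in the number of discoveries. Power is evaluated for independent tests with arbitrary concave ROC curves, each having power bounded away from one. We show that the largest expected number of discoveries of any non-randomized procedure valid under arbitrary dependence is given by a convex program. It is Spj\o tvoll's program, with the cost of each test multiplied by an explicit discount. Our error bounds hold in finite samples and do not otherwise involve the number of hypotheses. A simple method, \emph{discounted Bonferroni}, attains the bound.

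When signals are rare, it follows that optimally weighted Bonferroni is asymptotically optimal among all procedures. When they are frequent, it can be beaten by a constant factor, and so can every weighted Holm or graphical procedure.
\end{abstract}

\section{Introduction}

\subsection{Family-wise error control at scale}

The family-wise error rate (FWER) is the probability of making at least one false rejection. It is the usual criterion when each reported discovery has to stand on its own.
\begin{itemize}
\item In genome-wide association studies, a locus is declared significant only if it passes a Bonferroni-type threshold shared among a million or so tests \citep{roeder}.
\item In confirmatory clinical trials, the significance level is divided among endpoints and doses, and is passed on as hypotheses are rejected \citep{bretz}.
\end{itemize}
The joint law of the test statistics is often poorly known. Practitioners therefore favor methods that are valid under \emph{arbitrary dependence}, such as those of Bonferroni and \citet{holm}. This caution has some support. Even for Gaussian statistics, a widely believed guarantee for the Benjamini--Hochberg method has turned out to be false \citep{dob26,lei}.

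\subsection{Optimality within restricted classes}

Given prior guesses for the effect sizes, one would like to make as many discoveries as the error constraint allows. For the weighted Bonferroni method this is well understood. One tests hypothesis $i$ at level $u_i$, and maximizes the total power subject to $\sum_i u_i\le\alpha$. \citet{dob16} observed that, when the tests are parametrized by their levels and not by their critical values, each power function is a concave receiver operating characteristic (ROC) curve. The problem is then a convex program.

Table \ref{tab} lists this and other optimality results. Each of them restricts either the form of the procedure or the dependence that it must withstand.

\begin{table}[h]
\centering
\caption{Some optimality results in family-wise testing}
\label{tab}
\small
\begin{tabular}{|l|l|l|}
\hline
Source & Procedures compared & Valid under\\ \hline
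\citet{spj} & bounded mean number of errors & any dependence\\ \hline
\citet{lrs} & monotone & a specified model\\ \hline
\citet{gordon} & step-up & any dependence\\ \hline
\citet{gs} & step-down & any dependence\\ \hline
\citet{dob16} & weighted Bonferroni & any dependence\\ \hline
\citet{rosset} & all; computed for few hypotheses & independence\\ \hline
This paper & all non-randomized & any dependence\\ \hline
\end{tabular}
\end{table}

\subsection{Optimality among all procedures and its obstacles}

This leaves a basic question. \emph{How many discoveries can a procedure make, if it must control the FWER under arbitrary dependence?} To our knowledge the answer has not been known, even for identical Gaussian alternatives.

There are two obstacles. The first is size. With $J$ hypotheses there are $2^J$ possible sets of true nulls, and each of them imposes a constraint for every joint law with the given null marginals.

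The second is that general procedures can hide a lottery in the data. Consider the rule that rejects everything if the fractional part of the sum of the $p$-values is below $\alpha$, and rejects nothing otherwise. It controls the FWER for independent tests, since one uniform summand makes the fractional part uniform. In the presence of a null it makes $\alpha J$ rejections on average, while for bounded effect sizes Bonferroni makes $o(J)$. A theorem about all procedures has to show that arbitrary dependence rules out every device of this kind.

\subsection{Discounted Bonferroni: A solution based on convex optimization}

We carry the parametrization by levels over to arbitrary procedures. Once the other statistics are fixed, any procedure tests hypothesis $j$ at some level. We show that validity forces these random levels to obey a budget constraint, up to a few exceptions. Concavity of the ROC curves then turns the budget into a bound on power. Our contributions are as follows.

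\begin{enumerate}
\item We identify the optimal expected number of discoveries, to first order, as the value of a convex program (Theorem \ref{main}). The program charges $\eta_iu_i$ for testing hypothesis $i$ at level $u_i$, where the discount $\eta_i\le1$ is read off the ROC curve.

\item We prove the upper bound for every non-randomized procedure (Sec.\ \ref{upper}). The procedure may use the raw statistics, and need not be monotone, symmetric or stepwise.

\item We give an explicit procedure attaining the bound (Sec.\ \ref{lower}). It divides the Bonferroni levels by an estimated fraction of nulls, in effect, and yet remains valid under arbitrary dependence.

\item We determine when the standard methods are optimal. Weighted Bonferroni is asymptotically optimal for rare signals (Sec.\ \ref{examples}). For identical Gaussian signals, the best Holm or graphical procedure attains only a fraction $\eta<1$ of the optimum (Sec.\ \ref{loss}).
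\end{enumerate}

Sec.\ \ref{program} presents the program, first for Gaussian tests and then in general, followed by examples and related work. Secs.\ \ref{upper} and \ref{lower} prove the two halves of the main theorem.

\section{The discounted Spj\o tvoll program}
\label{program}

Suppose first that $X_i\sim\mathcal N(\mu_i,1)$ for $i\in[J]=\{1,\ldots,J\}$, and that we test $\mu_i=0$ with the $p$-values $P_i=1-\Phi(X_i)$. At a guessed effect $\mu_i>0$, the test of level $t$ has power $G_i(t)=\Phi(\Phi^{-1}(t)+\mu_i)$. The best weighted Bonferroni method makes
\begin{equation}\label{V0}
V_0=\max_{u\in[0,1]^J}\ \sum_{i=1}^J G_i(u_i)\quad\text{s.t.}\quad\sum_{i=1}^J u_i\le\alpha
\end{equation}
discoveries on average. The optimal levels have the form $\Phi(-\mu_i/2-c/\mu_i)$ \citep{rubin,roeder}.

The constraint in \eqref{V0} guards against all hypotheses being null, which the data may rule out. By Markov's inequality, under any dependence, the fraction of null $p$-values below $t$ exceeds $t/\alpha$ with probability at most $\alpha$. So if a fraction $1-G(t)$ of all $p$-values lies above $t<\alpha$, then at most a fraction $(1-G(t))/(1-t/\alpha)$ can plausibly be null. This suggests the \emph{discount}
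\begin{equation}\label{eta}
\eta_i=\min_{0\le t<\alpha}\frac{1-G_i(t)}{1-t/\alpha}
\end{equation}
and the program
\begin{equation}\label{V}
V=\max_{u\in[0,1]^J}\ \sum_{i=1}^J G_i(u_i)\quad\text{s.t.}\quad\sum_{i=1}^J \eta_iu_i\le\alpha .
\end{equation}
In the Gaussian case, if $\sum_i\eta_i>\alpha$, its solution is $u_i=\Phi(-\mu_i/2-(c+\log\eta_i)/\mu_i)$, with $c$ chosen to make the constraint tight. We will show that $V$ is the fundamental limit.

\subsection{General ROC curves}

Let $X_i$ take values in a standard Borel space $\X_i$, with null law $\nu_i$. Let $P_i=p_i(X_i)$ be uniform on $[0,1]$ under $\nu_i$. A \emph{procedure} is a measurable map from $X=(X_1,\ldots,X_J)$ to a set $D=D(X)\subseteq[J]$ of rejections. Fix $\alpha\in(0,1)$. We call $D$ \emph{valid} if
$$\Pr(D\cap I\ne\emptyset)\le\alpha$$
for every $I\subseteq[J]$ and every joint law under which $X_i\sim\nu_i$ for all $i\in I$. Nothing is assumed about the dependence or about the other marginals. This is the guarantee that the methods of Bonferroni and Holm provide.

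Power is evaluated under a \emph{working model} $Q=Q_1\otimes\cdots\otimes Q_J$. Here $Q_i$ has density $g_i(p_i(x))$ with respect to $\nu_i$, where $g_i$ is a non-increasing probability density on $(0,1]$. Thus $P_i$ is a likelihood ratio $p$-value, and the ROC curve $G_i(t)=\int_0^tg_i$ is concave. The Neyman--Pearson lemma says that
\begin{equation}\label{NP}
Q_i(S)\le G_i(\nu_i(S))\quad\text{for every measurable }S\subseteq\X_i .
\end{equation}
Our only further assumption is that, for some $\gamma>0$,
\begin{equation}\label{gamma}
G_i(\alpha)\le1-\gamma\quad\text{for all }i .
\end{equation}
Since $G_i(t)\ge t$, this implies $\alpha\le1-\gamma$. We define $V_0$, $\eta_i$ and $V$ by \eqref{V0}--\eqref{V}, and we set
$$M=\sup\{\E_Q|D|:\ D\text{ is valid}\}.$$

\begin{theorem}[Optimal number of discoveries]\label{main}
Under \eqref{gamma}, for every $J$ and every $\ep\in(0,1/3]$,
$$(1-3\ep)V-\frac{4}{\ep^5\gamma^4}\ \le\ M\ \le\ (1+3\ep)V+\frac{50}{\ep^2\gamma^3}.$$
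In particular, $M/V\to1$ along any sequence of problems with $\gamma^4V\to\infty$. The lower bound is achieved by a procedure that uses only the $p$-values, and that also controls the FWER when the null $p$-values are merely super-uniform.
\end{theorem}

The upper bound is Proposition \ref{ub}. The lower bound follows from Propositions \ref{valid} and \ref{lb}.

\subsection{Properties of the program}

\begin{proposition}[Discounts and duality]\label{dual}
Under \eqref{gamma}, the following hold.
\begin{enumerate}
\item We have $\gamma\le\eta_i\le1$, and the minimum in \eqref{eta} is attained at some $t_i\le(1-\gamma)\alpha$.
\item There are $\lambda\ge0$ and $c_1,\ldots,c_J\ge0$ such that
\begin{equation}\label{lag}
V=\lambda\alpha+\sum_ic_i,\qquad G_i(u)\le\lambda\eta_iu+c_i\quad\text{for all }i\text{ and }u\in[0,1].
\end{equation}
\item We have $V_0\le V\le V_0/\min_i\eta_i$.
\end{enumerate}
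\end{proposition}

\begin{proof}
The ratio in \eqref{eta} is continuous and equals one at $t=0$. It is at least $\gamma/(1-t/\alpha)$, which is at least $\gamma$, and which exceeds one for $t>(1-\gamma)\alpha$. This gives the first claim.

The objective in \eqref{V} is concave, and the constraint is linear and strictly feasible. Strong duality therefore holds, and the dual optimum is attained \citep[Sec.\ 5.2.3]{boyd}. Let $\lambda$ be an optimal multiplier, and let $c_i=\max_{u\in[0,1]}\{G_i(u)-\lambda\eta_iu\}$. Taking $u=0$ shows that $c_i\ge0$.

Finally, a point feasible for \eqref{V0} is feasible for \eqref{V}. If $u$ is feasible for \eqref{V} and $s=\min_i\eta_i$, then $su$ is feasible for \eqref{V0}. By concavity $G_i(su_i)\ge sG_i(u_i)$.
\end{proof}

For a fixed $\lambda$ the dual problem splits into $J$ concave problems in one variable. So \eqref{V} is as easy to solve as \eqref{V0}.

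\subsection{Examples}
\label{examples}

\begin{enumerate}
\item {\bf Rare signals.} Suppose that under $Q$ hypothesis $i$ is null with probability $\pi_i\ge\pi>0$, so that $G_i(t)=\pi_it+(1-\pi_i)F_i(t)$ for a concave ROC curve $F_i$. Then $1-G_i(t)\ge\pi_i(1-t)$. Hence $\eta_i\ge\pi_i$, and \eqref{gamma} holds with $\gamma=\pi(1-\alpha)$, however strong the signals are. We obtain
$$V_0\le M\le(1+3\ep)\frac{V_0}{\pi}+\frac{50}{\ep^2\pi^3(1-\alpha)^3}.$$
If $\alpha$ is fixed, $\pi\to1$ and $V_0\to\infty$, then weighted Bonferroni is asymptotically optimal among all valid procedures. Counting only true discoveries changes nothing, since levels feasible for \eqref{V} produce at most $\sum_i\pi_iu_i\le\alpha$ false ones on average.

\item {\bf Frequent signals.} For the Gaussian curves above, $g_i$ is unbounded near zero, so $\eta_i<1$. For instance, if $\alpha=0.05$ and $\mu_i=3$, then taking $t=0.018$ in \eqref{eta} gives $\eta_i<0.29$. We return to this case in Sec.\ \ref{loss}.

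\item {\bf Two-sided tests.} Let $X_i$ be $\mathcal N(\pm\mu_i,1)$ under $Q$, with a fair random sign. The likelihood ratio $e^{-\mu_i^2/2}\cosh(\mu_iX_i)$ is a decreasing function of the two-sided $p$-value. The theorem applies, and it covers procedures that look at the signs.

\item {\bf Nearly certain discoveries.} Let each $G_i$ interpolate linearly between $(0,0)$, $(\alpha,1-\gamma)$ and $(1,1)$. Then $\eta_i=1$ and $V=1-\gamma$. Testing in a fixed order at level $\alpha$ until the first acceptance is valid, and makes $\sum_{k=1}^J(1-\gamma)^k$ discoveries on average. This tends to $(1-\gamma)/\gamma$. So an additive term that grows as $\gamma\to0$ cannot be avoided.
\end{enumerate}

\subsection{Related work}

\citet{spj} found the optimal procedures when the expected number of false rejections is bounded. That constraint is stronger than FWER control, and it leads to \eqref{V0}. \citet{rubin} and \citet{roeder} solved the Gaussian case. \citet{dob16} made the concavity in the levels explicit, and used it to impose convex constraints on the weights. That observation is the starting point of this paper.

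Stepwise methods have been optimized within their own classes. \citet{wk} considered the choice of weights for Holm and gatekeeping procedures. \citet{gordon} and \citet{gs} showed that Bonferroni and Holm cannot be improved among step-up and step-down procedures, respectively; see \citet{liguo} for a recent study of weighted Holm procedures. \citet{lrs} proved maximin properties among monotone rules.

Without such restrictions, \citet{ghs} showed that admissible procedures are closed tests, and \citet{vww} studied admissible ways of merging arbitrarily dependent $p$-values. These results describe the form of a good procedure, but not how much power is attainable. \citet{rosset} formulated optimal FWER control for independent tests as an infinite linear program, and solved it for a small number of hypotheses. For the false discovery rate, \citet{niewu} found the large-scale limits in the two-group model.

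Adjusting Bonferroni by an estimated fraction of nulls goes back to \citet{ss}. The known guarantees need assumptions on the dependence \citep{fg}. For identical curves, $\eta_i$ is the population version of the null fraction used by the Simes-based procedure of \citet{hommel88}, as studied by \citet{gmks}. The check in our procedure is a weighted form of the test of \citet{ruger}, which \citet{hommel86} used in closed testing. Letting the test depend on the set of nulls is the partitioning principle \citep{fs}.

Our upper bound borrows two tools. Fixing all statistics but one is standard in multiple testing \citep{by}. Proposition \ref{wring} is a form of the wringing argument of \citet{ahlswede}, close to the one used by \citet{goos}.

\section{An upper bound for all procedures}
\label{upper}

Throughout this section $D$ is a valid procedure, $\ep\in(0,1/3]$, and
$$\sigma=\frac{\ep\gamma\alpha}{4},\qquad a=\alpha+\sigma,\qquad\theta=\frac{\ep\gamma}{5}.$$
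Since $\theta\le0.1$, we have $e^\theta\le1+1.1\,\theta<a/\alpha$. Also $\alpha+2\sigma\le(1-\gamma)(1+\gamma/2)$. Thus
\begin{equation}\label{par}
ae^{-\theta}>\alpha,\qquad a+\sigma<1 .
\end{equation}

For a data point $x$, write $(y,x_{-j})$ for $x$ with its $j$-th coordinate replaced by $y$. Define
$$S_j(x)=\{y\in\X_j:\ p_j(y)\le\sigma,\ j\in D(y,x_{-j})\},\qquad\ell_j(x)=\nu_j(S_j(x)).$$
So $\ell_j$ is the level that $D$ spends on small $p$-values of hypothesis $j$, given the other statistics. It is measurable by Fubini's theorem, and it does not depend on $x_j$.

\subsection{Two preliminary results}

For a measure $\kappa$ on $\prod_i\X_i$, we write $\kappa_i$ for its $i$-th marginal.

\begin{proposition}[Dominated marginals]\label{dom}
Let $\kappa$ be a finite measure with $\kappa_i\le\nu_i$ for all $i\in I$. Then $\kappa(D\cap I\ne\emptyset)\le\alpha$.
\end{proposition}

\begin{proof}
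We may assume that $I$ is not empty, so the total mass $m$ of $\kappa$ is at most one. If $m=1$, then $\kappa_i=\nu_i$ for $i\in I$, and validity applies directly. Otherwise let $\rho_i=(\nu_i-\kappa_i)/(1-m)$ for $i\in I$, and $\rho_i=\nu_i$ for $i\notin I$. The probability measure $\kappa+(1-m)\bigotimes_i\rho_i$ dominates $\kappa$ and has marginal $\nu_i$ for each $i\in I$. Validity applies to it.
\end{proof}

The next result will let an adversary condition on a rare event, at the price of giving up a few nulls. This is what excludes lotteries.

\begin{proposition}[Wringing]\label{wring}
Let $R=\bigotimes_iR_i$ be a product probability measure, and let $R(B)>0$. There are a set $F\subseteq[J]$ with $|F|\le\theta^{-1}\log(1/R(B))$ and a probability measure $R'$ concentrated on $B$, such that $R_i'\le e^\theta R_i$ for all $i\notin F$.
\end{proposition}

\begin{proof}
We maintain a set $F$ and an event $C$ that depends only on the coordinates in $F$. Initially $F$ is empty and $C$ is the whole space. Suppose that some $i\notin F$ and some $E\subseteq\X_i$ satisfy
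$$R(X_i\in E\mid B\cap C)>e^\theta R_i(E).$$
Then $R_i(E)>0$. Add $i$ to $F$, and replace $C$ by $C'=C\cap\{X_i\in E\}$. Since $X_i$ is independent of $C$,
$$R(B\mid C')=R(B\mid C)\,\frac{R(X_i\in E\mid B\cap C)}{R_i(E)}>e^\theta R(B\mid C).$$
A probability cannot exceed one, so this step occurs at most $\theta^{-1}\log(1/R(B))$ times. When no further step is possible, take $R'=R(\,\cdot\mid B\cap C)$.
\end{proof}

\subsection{A budget constraint for the levels}

For $I\subseteq[J]$, define
$$N_I(x)=\min\Big\{|F|:\ D(x)\cap I\subseteq F\subseteq I,\ \ \sum_{j\in I\setminus F}\ell_j(x)\le a\Big\}.$$
The choice $F=I$ is always allowed. In words, $N_I$ counts the hypotheses that must be removed from $I$ so that the remaining ones are not rejected and their levels sum to at most $a$.

\begin{proposition}[Every valid procedure has a budget]\label{budget}
Let $R$ be a product probability measure such that, for all $i\in I$,
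$$R_i\le\nu_i/a\qquad\text{and}\qquad R_i(p_i\le\sigma)=0 .$$
Then $R(N_I>k)\le e^{-\theta k}$ for all real $k\ge0$. Hence $\E_RN_I\le1/\theta$.
\end{proposition}

\begin{proof}
Suppose that $B=\{N_I>k\}$ has $R(B)>e^{-\theta k}$. Apply Proposition \ref{wring} to obtain $R'$ and $F$, with $|F|\le k$. Put
$$I'=I\setminus F,\qquad L(x)=\sum_{j\in I'}\ell_j(x).$$
For $x\in B$, the set $F\cap I$ is too small to be allowed in the definition of $N_I(x)$. So either $D(x)\cap I'\ne\emptyset$ or $L(x)>a$.

We now construct a random point $Y$. Draw $X$ from $R'$. If $D(X)\cap I'\ne\emptyset$, let $Y=X$. Otherwise $L(X)>a$. In that case choose $j\in I'$ with probability $\ell_j(X)/L(X)$, and obtain $Y$ by replacing $X_j$ with a draw from $\nu_j$ conditioned on $S_j(X)$. Then $j\in D(Y)$. In both cases $D(Y)\cap I'\ne\emptyset$.

Let $i\in I'$ and $E\subseteq\X_i$. The probability that coordinate $i$ is not replaced and $Y_i\in E$ is at most
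$$R_i'(E)\le e^\theta R_i(E)\le\frac{e^\theta}{a}\,\nu_i(E\cap\{p_i>\sigma\}).$$
Given $X$, the probability that coordinate $i$ is replaced and $Y_i\in E$ is either zero or
$$\frac{\ell_i(X)}{L(X)}\cdot\frac{\nu_i(E\cap S_i(X))}{\ell_i(X)}\le\frac1a\,\nu_i(E\cap\{p_i\le\sigma\}).$$
Adding the two bounds gives $\Pr(Y_i\in E)\le e^\theta\nu_i(E)/a$.

Let $\kappa$ be $ae^{-\theta}$ times the law of $Y$. We have shown that $\kappa_i\le\nu_i$ for all $i\in I'$, and that $\kappa(D\cap I'\ne\emptyset)=ae^{-\theta}$. By \eqref{par}, this contradicts Proposition \ref{dom}. The bound on the mean follows by integrating over $k$.
\end{proof}

\subsection{From the budget to the power}

The working model does not itself satisfy the conditions of Proposition \ref{budget}. We will write it as a mixture of laws that do, by selecting $I$ at random. Let $\eta_i'=(1-\ep)\eta_i$, and define
$$\psi_i(t)=\min\Big\{1,\frac{\eta_i'}{a\,g_i(t)}\Big\}\one\{t>\sigma\},\qquad q_i=\int_0^1\psi_i(t)g_i(t)\,dt,$$
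where the minimum is one if $g_i(t)=0$. The discount enters through the following estimate.

\begin{proposition}[Selection probabilities]\label{thin}
We have $q_i\ge\eta_i'\ge\gamma/2$. Moreover, $\psi_i(t)\ge\gamma\sigma/(2a)$ for all $t>\sigma$.
\end{proposition}

\begin{proof}
We drop the index $i$. Proposition \ref{dual} gives $\eta'\ge\gamma/2$. For $t>\sigma$ we have $g(t)\le G(t)/t\le1/\sigma$, which proves the bound on $\psi$.

Since $g$ is non-increasing, there is an $s\in[\sigma,1]$ such that $\psi g=\eta'/a$ on $(\sigma,s)$ and $\psi g=g$ on $(s,1)$. Hence
\begin{equation}\label{q}
q=\eta'\,\frac{s-\sigma}{a}+1-G(s).
\end{equation}
If $s\ge a+\sigma$, then $q\ge\eta'$. So suppose that $s<a+\sigma=\alpha+2\sigma$. We have two lower bounds on $1-G(s)$. The first is
$$1-G(s)\ge\eta\,(1-s/\alpha),$$
which holds by \eqref{eta} if $s<\alpha$, and trivially otherwise. The second is $1-G(s)\ge\gamma/2$. It holds because, by concavity and \eqref{gamma},
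$$G(s)\le G(\alpha+2\sigma)\le(1+2\sigma/\alpha)\,G(\alpha)\le(1+\ep\gamma/2)(1-\gamma)\le1-\gamma/2 .$$
Average the two bounds with weights $1-\ep$ and $\ep$. Since $\ep\gamma/2=2\sigma/\alpha$ and $\eta'\le1$,
$$1-G(s)\ge\eta'\Big(1-\frac s\alpha\Big)+\frac{2\sigma}{\alpha}\ge\eta'\,\frac{a+\sigma-s}{\alpha}\ge\eta'\,\frac{a+\sigma-s}{a}.$$
Substituting this in \eqref{q} gives $q\ge\eta'$.
\end{proof}

\begin{proposition}[Upper bound]\label{ub}
Every valid procedure satisfies
$$\E_Q|D|\le(1+3\ep)V+\frac{50}{\ep^2\gamma^3}.$$
\end{proposition}

\begin{proof}
Draw $X$ from $Q$. Given $X$, include each $i$ in a random set $I$ independently, with probability $\psi_i(P_i)$. The pairs $(X_i,\one\{i\in I\})$ are then independent, and $\Pr(i\in I)=q_i$.

Given $I$, the law of $X$ is a product measure. For $i\in I$, its marginal has density $\psi_i(p_i)g_i(p_i)/q_i$ with respect to $\nu_i$. This density vanishes where $p_i\le\sigma$, and it is at most $\eta_i'/(aq_i)\le1/a$. So Proposition \ref{budget} applies conditionally on $I$, and
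\begin{equation}\label{EN}
\E N_I\le1/\theta=5/(\ep\gamma).
\end{equation}
We count the rejections with large and with small $p$-values separately.

\emph{Large $p$-values.} We have $|D\cap I|\le N_I$. By Proposition \ref{thin},
$$\E|D\cap I|=\sum_j\E\big[\psi_j(P_j)\one\{j\in D\}\big]\ge\frac{\gamma\sigma}{2a}\,\E\,\#\{j\in D:P_j>\sigma\}.$$
Since $a/\sigma=1+4/(\ep\gamma)\le4.5/(\ep\gamma)$, it follows from \eqref{EN} that
\begin{equation}\label{large}
\E\,\#\{j\in D:P_j>\sigma\}\le\frac{45}{\ep^2\gamma^3}.
\end{equation}

\emph{Small $p$-values.} By independence and \eqref{NP},
$$\Pr(j\in D,\ P_j\le\sigma\mid X_{-j})=Q_j(S_j(X))\le G_j(\ell_j).$$
The level $\ell_j$ is a function of $X_{-j}$, so it is independent of the event $j\in I$. Therefore
$$\E\,\#\{j\in D:P_j\le\sigma\}\le\sum_j\E\,G_j(\ell_j)=\E\sum_{j\in I}\frac{G_j(\ell_j)}{q_j}.$$
Let $F$ attain the minimum defining $N_I$. For $j\in F$ we use $G_j/q_j\le2/\gamma$. For $j\in I\setminus F$ we use the supporting line \eqref{lag}, together with $\eta_j/q_j\le1/(1-\ep)$. The levels in $I\setminus F$ sum to at most $a$, and $c_j\ge0$, so
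$$\sum_{j\in I}\frac{G_j(\ell_j)}{q_j}\le\frac{\lambda a}{1-\ep}+\sum_{j\in I}\frac{c_j}{q_j}+\frac{2N_I}{\gamma}.$$
The middle term has mean $\sum_jc_j$. Also $a/(1-\ep)\le\alpha(1+\ep/4)/(1-\ep)\le(1+3\ep)\alpha$. Taking expectations, and using \eqref{lag} and \eqref{EN}, we get
\begin{equation}\label{small}
\E\,\#\{j\in D:P_j\le\sigma\}\le(1+3\ep)V+\frac{10}{\ep\gamma^2}.
\end{equation}
Finally, $10/(\ep\gamma^2)\le5/(\ep^2\gamma^3)$. Adding \eqref{large} and \eqref{small} proves the claim.
\end{proof}

\section{An optimal procedure}
\label{lower}

\subsection{The method}

The levels that solve \eqref{V} may sum to more than $\alpha$. Discounted Bonferroni (Algorithm \ref{alg}) uses them only after checking that few $p$-values are large. The hypotheses are grouped by the cutoff $t_i$ of Proposition \ref{dual}, and there is one check per group.

\begin{algorithm}
\caption{Discounted Bonferroni}\label{alg}
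\begin{algorithmic}[1]
\State Given $G_1,\ldots,G_J$, $\alpha$, $\gamma$, and $\ep\in(0,1/3]$
\State Compute the discounts $\eta_i$, their minimizers $t_i$, and a solution $u^*$ of \eqref{V}
\State $K\gets\lceil1/(\ep\gamma)\rceil$, \quad $\delta\gets\alpha\gamma\ep^3/(2K^2)$, \quad $v_i\gets\min\{(1-2\ep)u_i^*,\ \delta\}$
\For{$k=1,\ldots,K-1$}
\State $s_k\gets\alpha k/K$, \quad $A_k\gets\{i:\ s_k-\alpha/K\le t_i<s_k\}$
\State $H_k\gets(1-s_k/\alpha)^{-1}\sum_{i\in A_k}v_i\one\{P_i>s_k\}$
\State $b_k\gets\E_QH_k+\ep\alpha/K$
\EndFor
\If{$H_k\le b_k$ for all $k$} reject every $i$ with $P_i\le v_i$
\Else{} reject nothing
\EndIf
\end{algorithmic}
\end{algorithm}

Only the $H_k$ depend on the data. Since $t_i\le(1-\gamma)\alpha$ and $1/K\le\ep\gamma<\gamma$, the groups $A_k$ partition $[J]$. For $i\in A_k$,
\begin{equation}\label{round}
1-s_k/\alpha\ \ge\ 1-t_i/\alpha-\ep\gamma\ \ge\ (1-\ep)(1-t_i/\alpha)\ \ge\ \gamma/2 .
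\end{equation}
As $G_i(s_k)\ge G_i(t_i)$, this gives $(1-G_i(s_k))/(1-s_k/\alpha)\le\eta_i/(1-\ep)$. Hence
\begin{equation}\label{sumb}
\sum_k\E_QH_k\le\frac{1-2\ep}{1-\ep}\sum_i\eta_iu_i^*\le(1-\ep)\alpha,\qquad\text{so that}\qquad\sum_kb_k\le\alpha .
\end{equation}

One might expect to have to divide $\alpha$ between the checks and the final tests. This is not needed, because each set of nulls is handled by just one of them.

\begin{proposition}[Validity]\label{valid}
Suppose that $\Pr(P_i\le t)\le t$ for all $i\in I$ and $t\in[0,1]$. Then Algorithm \ref{alg} rejects an element of $I$ with probability at most $\alpha$, whatever the joint law.
\end{proposition}

\begin{proof}
If $\sum_{i\in I}v_i\le\alpha$, the claim follows from the union bound. Otherwise, by \eqref{sumb}, there is a non-random $k$ such that
$$h:=\sum_{i\in I\cap A_k}v_i>b_k>0 .$$
Any rejection requires $H_k\le b_k<h$. This implies $\sum_{i\in I\cap A_k}v_i\one\{P_i>s_k\}<(1-s_k/\alpha)h$, that is,
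$$\sum_{i\in I\cap A_k}v_i\one\{P_i\le s_k\}>hs_k/\alpha .$$
The left side has mean at most $hs_k$. By Markov's inequality, this event has probability at most $\alpha$.
\end{proof}

\subsection{Power}

\begin{proposition}[Lower bound]\label{lb}
Algorithm \ref{alg} satisfies $\E_Q|D|\ge(1-3\ep)V-4/(\ep^5\gamma^4)$.
\end{proposition}

\begin{proof}
By \eqref{round}, $H_k$ is a sum of independent terms with values in $[0,2\delta/\gamma]$. Its variance under $Q$ is therefore at most $(2\delta/\gamma)\,\E_QH_k$. By Chebyshev's inequality and \eqref{sumb}, the probability that some check fails is at most
$$\frac{2\delta\alpha}{\gamma}\cdot\frac{K^2}{\ep^2\alpha^2}=\ep .$$
The event that all checks pass and the event $P_i\le v_i$ are both decreasing in the independent variables $P_1,\ldots,P_J$. By the inequality of \citet{harris}, such events are positively correlated. Hence
$$\E_Q|D|\ge(1-\ep)\sum_iG_i(v_i).$$

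If $v_i=(1-2\ep)u_i^*$, then $G_i(v_i)\ge(1-2\ep)G_i(u_i^*)$ by concavity. Every other index has $u_i^*>\delta$. Since $\sum_iu_i^*\le\alpha/\gamma$ and $K\le4/(3\ep\gamma)$, the number of such indices is at most
$$\frac{\alpha}{\gamma\delta}=\frac{2K^2}{\ep^3\gamma^2}\le\frac{4}{\ep^5\gamma^4}.$$
Each of them contributes at most one to $V$. So $\sum_iG_i(v_i)\ge(1-2\ep)V-4/(\ep^5\gamma^4)$, and the claim follows.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Power loss of Holm and graphical procedures}
\label{loss}

The usual way to improve on Bonferroni is to recycle the levels of rejected hypotheses. A \emph{recycling procedure} assigns to each set $U\subseteq[J]$ weights $w_i(U)\ge0$, $i\in U$, whose sum is at most one. They satisfy $w_i(U)\le w_i(U')$ whenever $i\in U'\subseteq U$. Starting from $U=[J]$, the procedure repeatedly rejects and removes the hypotheses with $P_i\le\alpha w_i(U)$. This class contains the weighted Holm, fixed-sequence and fallback procedures, and the graphical procedures of \citet{bretz}; see \citet{hbm}.

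\begin{proposition}[Recycling gains little]\label{recycle}
Let $\tau\in(0,\alpha]$ and $m=\max_iG_i(\tau)$. Every recycling procedure satisfies
$$\E_Q|D|\le\frac{V_0}{1-m}+\frac{\alpha}{\gamma\tau}.$$
\end{proposition}

\begin{proof}
Let $r_j$ be the Lebesgue measure of the set of values of $P_j$ for which $j$ is rejected, with the other $p$-values held fixed. Then $r_j\le\alpha$. By \eqref{NP}, the conditional probability of rejecting $j$ is at most $G_j(r_j)$.

Let $U^*$ be the final set of accepted hypotheses, and let $j\in U^*$. Change $P_j$ to any value above $\alpha w_j(U^*)$. No element of $U^*$ is then ever removed, since $w_i(U)\le w_i(U^*)$ for $i\in U^*\subseteq U$. So $r_j\le\alpha w_j(U^*)$, and $\sum_jr_j\one\{j\notin D\}\le\alpha$. Taking expectations,
$$\sum_j\E\big[r_j(1-G_j(r_j))\big]\le\alpha .$$
Put $u_j=\E[r_j\one\{r_j\le\tau\}]$. The last display gives $\sum_ju_j\le\alpha/(1-m)$. By \eqref{gamma}, it also gives $\E\,\#\{j:r_j>\tau\}\le\alpha/(\gamma\tau)$. By Jensen's inequality,
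$$\E_Q|D|\le\sum_jG_j(u_j)+\frac{\alpha}{\gamma\tau}.$$
Since $(1-m)u$ is feasible for \eqref{V0}, concavity gives $\sum_jG_j(u_j)\le V_0/(1-m)$.
\end{proof}

\begin{proposition}[Identical Gaussian signals]\label{gauss}
Fix $\alpha$ and $\mu>0$. Let $G_i(t)=G(t)=\Phi(\Phi^{-1}(t)+\mu)$ for all $i$, with common discount $\eta<1$. Let $M_{\rm rec}$ be the supremum of $\E_Q|D|$ over recycling procedures. As $J\to\infty$,
$$M_{\rm rec}\sim J\,G(\alpha/J),\qquad M\sim J\,G\big(\alpha/(\eta J)\big),\qquad M_{\rm rec}/M\to\eta .$$
\end{proposition}

\begin{proof}
By symmetry and concavity, $V_0=JG(\alpha/J)$, and $V=JG(\alpha/(\eta J))$ for large $J$. Both tend to infinity, because the density $g(t)=\exp(-\mu\Phi^{-1}(t)-\mu^2/2)$ tends to infinity as $t\to0$. Theorem \ref{main}, with $\gamma=1-G(\alpha)$, gives $M\sim V$.

Bonferroni is a recycling procedure, so $M_{\rm rec}\ge V_0$. Letting first $J\to\infty$ and then $\tau\to0$ in Proposition \ref{recycle} gives $M_{\rm rec}\sim V_0$.

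Finally, $\Phi^{-1}(t/\eta)-\Phi^{-1}(t)\to0$ as $t\to0$, so $g(t/\eta)/g(t)\to1$. By l'H\^opital's rule, $G(t)/G(t/\eta)\to\eta$.
\end{proof}

For $\alpha=0.05$ and $\mu=3$, the best valid procedure thus makes, in the limit, more than three times as many discoveries as any Holm or graphical procedure.

\section{Discussion}

We have shown that one convex program determines, to first order, the power attainable under FWER control with arbitrary dependence. Spj\o tvoll's program was known to be optimal over choices of weights. With the discounts \eqref{eta}, it is optimal over all non-randomized procedures. In sparse problems the discounts are close to one, so further gains must come from better prior information or from assumptions on the joint law.

The result has limits. It does not give the exact optimum for a small number of hypotheses, and our constants make it informative only when many discoveries are expected. The correct order of $M-V$ remains open. External randomization must be excluded, since a coin that rejects everything with probability $\alpha$ is always valid. Finally, Algorithm \ref{alg} is tuned to the working model. Its error control does not depend on that model, but it may reject nothing if the guessed effects are too optimistic. It would be useful to know how much of $V$ can be attained when the ROC curves have to be learned from the data.

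\end{document}
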